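\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=1in,bottom=1in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\indic}{\mathbf{1}}
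\DeclareMathOperator{\osc}{osc}

\title{Ergodicity and Sharp Tails for a Stochastic Model of Chemorepulsion with Arbitrary Power Sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the chemorepulsion equation with sensitivity $\chi|u|^m$ on the one-dimensional torus, forced by additive space-time white noise. For every $m>0$ we prove global well-posedness, coming down from infinity and exponential ergodicity. For every $p\in[1,\infty]$ we then determine the logarithmic asymptotics, including the constant, of the tail of the $L^p$ norm under the invariant measure. These tails are always lighter than Gaussian and change behaviour at $p=m+2$. For $m=2$, where only a stretched exponential bound was known, the tail at level $\lambda$ is $\exp(-(\frac{3\chi}{10}+o(1))\lambda^4)$ if $p\le4$ and $\exp(-(\kappa_p+o(1))\lambda^{3p/(p-1)})$ if $p>4$.
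\end{abstract}

\section{Introduction}
We study the invariant measure of the SPDE
\begin{equation}\label{eq:main}
\begin{cases}
\partial_tu-\partial_{xx}u=\chi\partial_x(|u|^m\partial_x\rho_u)+\xi,&\text{ on }\R_+\times\T,\\
-\partial_{xx}\rho_u=u-\bar u,&\text{ on }\T,\\
u|_{t=0}=\zeta,&\text{ on }\T,
\end{cases}
\end{equation}
where $m,\chi>0$, $\T=\R/\mathbb Z$, $\bar u$ is the spatial mean of $u$, and $\xi$ is a spatially mean-free space-time white noise.

The deterministic equation is a Keller--Segel model \cite{KS} in which cells of density $u$ move away from a chemical $\rho_u$ that they produce. Density dependent sensitivities were studied in \cite{LX,Tao}, and solutions are global and converge to equilibrium for every $m>0$ \cite{LX}. The stochastic equation was introduced, for $m=2$, by Chevyrev, Hambly and Mayorcas \cite{CHM}. They proved global well-posedness and exponential ergodicity, and showed that the invariant measure integrates $\exp(\Lambda\|u\|_{L^p}^{1-2\delta})$ for $p<\infty$, $\delta\in(0,1/2)$ and some $\Lambda>0$. They asked whether this heavier than Gaussian bound is optimal, and whether the obstruction to larger $m$ is genuine. Their estimate also degenerates as $p\to\infty$ and does not apply to the sensitivity $|u|$, see \cite[Rem.~4.5, 4.7]{CHM}. We are not aware of any later improvement of their theorem.

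In this paper we answer both questions. There is no obstruction for any $m>0$, and we find the exact rate of decay of the tails. Two mechanisms compete. The solution can be of size $L$ on the whole torus, at a cost of order $L^{m+2}$. It can also form one spike of height $L$ and width $L^{-m/2}$, at a cost of order $L^{2+m/2}$. The first is the cheaper way to make the $L^p$ norm large when $p<m+2$, and the second when $p>m+2$. For $p=\infty$ the resulting exponent is the one obtained, up to an arbitrarily small loss, by Moinat and Weber \cite{MW} for reaction-diffusion equations with damping $|u|^mu$. Quartic tail bounds for the $\Phi^4_3$ measure are proved in \cite{HS}. In contrast to those models, \eqref{eq:main} has no known Gibbs structure, and its transport term is as strong as its damping.

The main technical step is Theorem \ref{th:apriori}. In the Da Prato--Debussche decomposition \cite{DD} used in \cite{CHM}, the whole stochastic convolution is subtracted from $u$. Where $|u|\approx K$ we subtract only its frequencies above $K^{m+1}$, and treat the others by It\^o's formula. Solution dependent frequency cut-offs go back to Hairer and Rosati \cite{HR}, see also \cite{HZ}; ours depends on the local value of the solution. We pass to tail bounds through the Bou\'e--Dupuis formula, as was recently done for the Burgers equation in \cite{BFZ,DJP}. To obtain the sharp constant we remove the transport by symmetrisation, in the spirit of \cite{Ban,DN,Tal}. The supremum norm is reached by a stochastic De Giorgi iteration, a technique due to Hsu, Wang and Wang \cite{HWW}.

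Some questions remain. Our constant is always given by a deterministic control problem of Freidlin--Wentzell type \cite{FW}, but we evaluate it in closed form only when $p=m+2$, or when $p<m+2$ and $m\ge1$. We do not address the attractive regime or higher dimensions.

We fix notation in Section \ref{subsec:notation} and state our results in Section \ref{subsec:results}. Section \ref{sec:SHE} collects facts about the stochastic heat equation. Sections \ref{sec:LWP} and \ref{sec:apriori} treat local and global well-posedness, Section \ref{sec:inv} ergodicity, and Section \ref{sec:tails} the tails. The control problem is analysed in Appendix \ref{app}.

\subsection{Notation}\label{subsec:notation}
Subscripts $t,s$ denote evaluation in time, $\|\cdot\|_p$ is the spatial $L^p$ norm and $\T_R=\R/R\mathbb Z$. We write $\mcC^\alpha$ for the closure of $C^\infty(\T)$ in $\mathcal B^\alpha_{\infty,\infty}$. A subscript $\mfm\in\R$ on a function space fixes the spatial mean. We set $C_TE=C([0,T];E)$, and $C_{\eta;T}E$ is the space of continuous $y\colon(0,T]\to E$ with $\sup_tt^\eta\|y_t\|_E<\infty$.

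On any torus, $\mcI y$ is the mean-free primitive of $y-\bar y$, so that $\|\mcI y\|_\infty\le2\|y\|_1$. We put
\[
f(r)=\chi|r|^m,\qquad N(u)=f(u)\,\mcI u,\qquad m'=m\wedge1.
\]
Since $\partial_x\rho_u=-\mcI u$, equation \eqref{eq:main} reads $(\partial_t-\partial_{xx})u=-\partial_xN(u)+\xi$. Constants may depend on $m,\chi,\mfm$ throughout.

\subsection{Main Results}\label{subsec:results}
Fix $m,\chi>0$, $\mfm\in\R$, and exponents $\alpha_0,\eta$ with $0<-\frac{\alpha_0}2<\eta<\frac1{2(m\vee1)}$. For $m=2$ this allows every $\alpha_0\in(-\frac12,0)$, as in \cite{CHM}.

\begin{theorem}[Global Well-Posedness]\label{th:GWP}
For $\zeta\in\mcC^{\alpha_0}_\mfm$, equation \eqref{eq:main} has a pathwise unique, probabilistically strong, mild solution $u(\zeta)$ which a.s.\ lies in $C_{\eta;T}C(\T)$ for all $T>0$. It is continuous on $(0,\infty)$ with values in $\mcC^\alpha_\mfm$ for all $\alpha<\frac12$, and $\sup_\zeta\E\|u_t(\zeta)\|_\infty<\infty$ for every $t>0$.
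\end{theorem}

\begin{theorem}[Exponential Ergodicity]\label{th:erg}
There is a unique invariant probability measure $\nu$ on $\mcC^{\alpha_0}_\mfm$. For every $\alpha\in(0,\frac12)$ it is carried by $\mcC^\alpha_\mfm$ and has full support there. There is $c>0$ such that $\|\mcL(u_t(\zeta))-\nu\|_{\TV}\le e^{-ct}$ for all $t\ge1$ and $\zeta\in\mcC^{\alpha_0}_\mfm$.
\end{theorem}

To describe the tails we set
\[
\kappa_*=\frac{2(m+1)\chi}{(m+2)(2m+1)},\qquad
\gamma_p=\begin{cases}m+2,&1\le p\le m+2,\\ \frac{p(m+4)}{2p-m},&m+2<p<\infty,\\ 2+\frac m2,&p=\infty.\end{cases}
\]

\begin{definition}\label{def:A}
Let $\ell\in(0,\infty]$. An \emph{$\ell$-profile} is a continuous even function on $\R$ which is non-negative and non-increasing on $[0,\ell)$ and, if $\ell<\infty$, is odd about $\ell$. The class $\mcA_\ell$ consists of the bounded continuous $v\colon[0,T]\times\R\to\R$, with $T>0$ arbitrary, such that $v_0=0$, each $v_t$ is an $\ell$-profile, $\sup_t\|v_t\|_{L^1(-\ell,\ell)}<\infty$, and
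\begin{equation}\label{eq:skeleton}
\partial_tv-\partial_{xx}v+\partial_x(f(v)V)=g,\qquad V_t(x)=\int_0^xv_t,
\end{equation}
in distributions, for some $g\in L^2_{\rm loc}$ with $\mcJ(v):=\frac12\int_0^T\int_{-\ell}^\ell g^2<\infty$. Taking infima over $v$ with $v_T\ne0$, we define
\[
\kappa_p=\inf_{\ell<\infty}\inf_{v\in\mcA_\ell}\frac{(2\ell)^{\frac{m+2}p-1}\mcJ(v)}{\|v_T\|^{m+2}_{L^p(-\ell,\ell)}}\quad(p\le m+2),\qquad
\kappa_p=\inf_{v\in\mcA_\infty}\frac{\mcJ(v)}{\|v_T\|_{L^p(\R)}^{\gamma_p}}\quad(p>m+2).
\]
\end{definition}

\begin{theorem}[Tail Asymptotics]\label{th:tails}
For every $p\in[1,\infty]$ we have $0<\kappa_p<\infty$ and
\[
\lim_{\lambda\to\infty}\lambda^{-\gamma_p}\log\nu(\|u\|_p>\lambda)=-\kappa_p.
\]
For $p\le m+2$ we have $\kappa_p\ge\kappa_*$, with equality if $m\ge1$ or $p=m+2$.
\end{theorem}

\begin{remark}
It follows that $\int\exp(\Lambda\|u\|_p^{\gamma_p})\,\nu(\dd u)$ is finite for $\Lambda<\kappa_p$ and infinite for $\Lambda>\kappa_p$. For $m=2$, the exponent $1-2\delta$ of \cite[Thm.~1.4]{CHM} is thus replaced by the optimal $\min\{4,\frac{3p}{p-1}\}$, and $\kappa_*=\frac{3\chi}{10}$.
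\end{remark}

The three theorems are proved at the ends of Sections \ref{sec:apriori}, \ref{sec:inv} and \ref{sec:tails} respectively.

\section{Stochastic Heat Equation}\label{sec:SHE}
Write $\xi=\partial_tW$, with $W$ a cylindrical Wiener process on $L^2_0(\T)$, and let $Z_t=\int_0^te^{(t-s)\Delta}\dd W_s$. For $\alpha<\frac12$ and $\beta\in[0,\frac12)$, the $\beta$-H\"older norm of $Z\colon[0,1]\to\mcC^{\alpha-2\beta}$ has moments of all orders \cite[Thm.~2.3]{CHM}. Since $Z_0=0$, for every $\beta<\frac12$ we have
\begin{equation}\label{eq:smalltime}
\PP\Big(\sup_{t\le\tau}\|Z_t\|_\infty\le1,\ \sup_{t\le\tau}\|\mcI Z_t\|_\infty\le\tau^\beta\Big)\to1\quad\text{as }\tau\to0.
\end{equation}
Let $\Pi_n$ be the projection onto the non-zero Fourier modes of modulus at most $n$, and set $Z^K=(1-\Pi_{K^{m+1}})Z$ for $K\ge1$. We apply the classical bound $\|(1-\Pi_n)y\|_\infty\lesssim n^{-\alpha}\log(1+n)\|y\|_{\mcC^\alpha}$, for mean-free $y$, with a fixed $\alpha\in(\frac m{2m+2},\frac12)$. This gives
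\begin{equation}\label{eq:X}
\sup_{t\le1}\|Z^K_t\|_\infty\le XK^{-m/2}\quad\text{for all }K\ge1,\qquad X:=1+C\|Z\|_{C_1\mcC^\alpha},
\end{equation}
and $X$ has all moments.

A \emph{control} is a predictable $L^2_0(\T)$-valued process $h$ on $[0,1]$ such that $\|h\|^2:=\int_0^1\|h_t\|_2^2\dd t$ is bounded by a deterministic constant. We write $Z[h]_t=Z_t+\int_0^te^{(t-s)\Delta}h_s\dd s$. By Girsanov's theorem,
\[
\PP(Z\in A)=\E\big[\indic_A(Z[h])\,e^{-\int_0^1\langle h,\dd W\rangle-\frac12\|h\|^2}\big].
\]
If $\|h\|^2\le H$, the Cauchy--Schwarz and Chebyshev inequalities therefore give
\begin{gather}
\PP(Z[h]\in A)\le e^{H/2}\,\PP(Z\in A)^{1/2},\label{eq:G1}\\
\PP(Z[h]\in A)\ge\tfrac12\quad\Longrightarrow\quad\PP(Z\in A)\ge\tfrac14e^{-H/2-2\sqrt H}.\label{eq:G2}
\end{gather}

\begin{theorem}[Bou\'e--Dupuis Formula, \cite{BD98,BD00}]\label{th:BD}
For every bounded Borel $\Phi$ on $C_1C(\T)$,
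\[
\log\E e^{\Phi(Z)}=\sup_h\E\big[\Phi(Z[h])-\tfrac12\|h\|^2\big],
\]
where the supremum is over all controls.
\end{theorem}
The formula is usually stated for predictable $h$ with $\E\|h\|^2<\infty$. As $\Phi$ is bounded, stopping $h$ when its energy reaches a large level gives the version above.

\section{Local Well-Posedness}\label{sec:LWP}
For $m<1$ the nonlinearity is not Lipschitz. We have only
\begin{equation}\label{eq:N}
\|N(u)\|_\infty\le2\chi\|u\|_\infty^{m+1},\qquad\|N(u)-N(\tilde u)\|_\infty\le C_r\|u-\tilde u\|_\infty^{m'},
\end{equation}
the latter for $\|u\|_\infty,\|\tilde u\|_\infty\le r$. Uniqueness comes instead from the maximum principle for the Hamilton--Jacobi equation solved by $\mcI u$. We write $\osc=\max-\min$.

\begin{lemma}[Stability]\label{lem:stab}
Let $u,\tilde u,e$ be continuous on $[t_0,t_1]\times\T_R$. Suppose that $u-\tilde u$ is mean-free and that $(\partial_t-\partial_{xx})(u-\tilde u)=-\partial_x(N(u)-N(\tilde u)+e)$ in distributions. Then $Y=\mcI(u-\tilde u)$ satisfies
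\[
\osc Y_{t_1}\le\osc Y_{t_0}+2\int_{t_0}^{t_1}\|e_t\|_\infty\dd t.
\]
\end{lemma}
\begin{proof}
Let $D=f(u)Y+(f(u)-f(\tilde u))\mcI\tilde u+e$, so that $\partial_tY=\partial_{xx}Y-D+\bar D$. Let $Y^\eps,D^\eps$ be spatial mollifications. At a spatial extremum of $Y^\eps_t$ the mollification of $u-\tilde u$ vanishes. By uniform continuity, at such a point $D^\eps=f(u)Y^\eps+e+o(1)$, uniformly as $\eps\to0$. Since $f\ge0$ and $\min Y^\eps_t\le0\le\max Y^\eps_t$, for a.e.\ $t$ we get
\[
\tfrac{\dd}{\dd t}\max Y^\eps_t\le\bar D_t+\|e_t\|_\infty+o(1),\qquad\tfrac{\dd}{\dd t}\min Y^\eps_t\ge\bar D_t-\|e_t\|_\infty-o(1).
\]
Subtract, integrate and let $\eps\to0$.
\end{proof}

For the next statement $Z$ is any continuous path in $C_0(\T)$, the mean-free continuous functions, with $Z_0=0$. A mild solution is a solution of
\begin{equation}\label{eq:mild}
u_t=e^{t\Delta}\zeta+Z_t-\int_0^t\partial_xe^{(t-s)\Delta}N(u_s)\dd s.
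\end{equation}

\begin{proposition}[Local Well-Posedness]\label{prop:LWP}
For $\zeta\in\mcC^{\alpha_0}_\mfm$ there are $T^*\in(0,\infty]$ and a unique solution of \eqref{eq:mild} lying in $C_{\eta;T}C(\T)$ for all $T<T^*$, such that $\|u_t\|_\infty\to\infty$ as $t\uparrow T^*$ if $T^*<\infty$. For each $T$, the set of $(\zeta,Z)\in\mcC^{\alpha_0}_\mfm\times C_TC_0(\T)$ with $T^*>T$ is open. On this set $u\in C_{\eta;T}C(\T)$ depends continuously on $(\zeta,Z)$, and so does $u-Z\in C([t_0,T];\mcC^\alpha)$ for $t_0>0$, $\alpha\in(0,1)$.
\end{proposition}
\begin{proof}
We use $\|e^{t\Delta}\zeta\|_\infty\lesssim t^{\alpha_0/2}\|\zeta\|_{\mcC^{\alpha_0}}$ for $t\le1$, together with
\[
\|\partial_xe^{t\Delta}y\|_\infty\lesssim t^{-1/2}\|y\|_\infty,\qquad\|\partial_xe^{t\Delta}y\|_{\mcC^\alpha}\lesssim t^{-(1+\alpha)/2}\|y\|_\infty.
\]
Note that $(m+1)\eta<1$ and $m\eta<\frac12$. For $u$ in a ball of $C_{\eta;T}C(\T)$, let $I_t$ be the integral in \eqref{eq:mild}. By \eqref{eq:N}, $t^\eta\|I_t\|_\infty\lesssim t^{1/2-m\eta}$, and $I$ is uniformly H\"older continuous away from $t=0$. So $u\mapsto I$ is continuous and compact on $C_{\eta;T}C(\T)$. Schauder's theorem gives a solution within distance $1$ of $e^{t\Delta}\zeta+Z$, up to a time depending only on bounds for the norms of $\zeta$ and $Z$.

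Two solutions satisfy $\|\mcI(u_t-\tilde u_t)\|_\infty\le2\int_0^t\|N(u_s)-N(\tilde u_s)\|_\infty\dd s\to0$ as $t\to0$, so they coincide by Lemma \ref{lem:stab}. Compactness and uniqueness give continuous dependence for short times. The remaining claims follow by restarting the equation and from the $\mcC^\alpha$ bound above.
\end{proof}

If $\zeta$ is continuous we may take $\eta=0$. When $Z$ is the stochastic convolution, the proposition shows that $T^*$ is a stopping time and that $u$ is adapted. Uniqueness and the independence of the increments of $W$ give the Markov property. For a control $h$, we denote by $u^h$ the solution driven by $Z[h]$.

\section{A Priori Estimate and Global Well-Posedness}\label{sec:apriori}
To a convex $\phi\in C^2(\R)$ we associate $\psi(r)=\int_0^r\phi''f$. For $\phi(r)=\kappa|r|^{m+2}$ a direct computation gives
\begin{equation}\label{eq:HJ}
\tfrac12\phi'(r)^2=\frac{\kappa}{\kappa_*}\,r\psi(r).
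\end{equation}
This identity is the origin of the constant $\kappa_*$.

\begin{lemma}[Testing the Equation]\label{lem:test}
Let $\zeta\in C_\mfm(\T)$, $K,b\ge1$ and $\eps\in(0,1)$. Let $\phi\in C^2(\R)$ be convex, with $\phi''$ supported in $[-bK,bK]$. Write $u=u^h$ and $w=u-Z^K$. Then on $[0,T^*\wedge1)$,
\begin{multline*}
\dd\!\int\phi(w)\le\int\Big[-(1-\eps)\phi''(w)|\partial_xw|^2-\psi(w)(u-\mfm)+\phi'(w)h+\mathcal E\phi''(w)\Big]\dd x\dd t\\
+\langle\phi'(w),\Pi_{K^{m+1}}\dd W\rangle,
\end{multline*}
where $\mathcal E=K^{m+1}+C_b\,\eps^{-1}X^{2m}K^{m-m'}\|u\|_1^2$.
\end{lemma}
\begin{proof}
We have $\dd w=(\partial_{xx}w-\partial_xN(u)+h)\dd t+\Pi_{K^{m+1}}\dd W$. The flux is locally bounded and the noise is finite dimensional, so $w\in L^2_tH^1_x$ locally. It\^o's formula therefore applies, by mollification in space. The It\^o correction is $\lfloor K^{m+1}\rfloor\int\phi''(w)$. Since $\partial_x\mcI u=u-\mfm$, the flux contributes
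\[
\int\phi''(w)\partial_xw\,f(u)\mcI u=-\int\psi(w)(u-\mfm)+\int\phi''(w)\partial_xw\,(f(u)-f(w))\mcI u.
\]
Where $|w|\le bK$, \eqref{eq:X} gives $|f(u)-f(w)|\le C_bX^mK^{m/2-1}$ if $m\ge1$, and $|f(u)-f(w)|\le\chi X^m$ if $m<1$. In both cases $|f(u)-f(w)|^2\le C_bX^{2m}K^{m-m'}$. Young's inequality concludes the proof.
\end{proof}

When $\|u\|_1\lesssim K$, the error $\mathcal E$ is of lower order than $K^{m+2}$, which is the size of the damping at level $K$. We exploit this at all dyadic levels simultaneously.

\begin{theorem}[A Priori Bound]\label{th:apriori}
Let $\kappa\in(0,\kappa_*)$. Suppose either that $q\ge m+2$ and $h=0$, or that $q=m+2$ and $h$ is any control. There are $c,C>0$, independent of $\zeta\in C_\mfm(\T)$ and of $h$, such that for all stopping times $\tau\le1$ with $\tau<T^*$,
\[
\E\Big[\kappa\,\tau^{1+\frac qm}\|u^h_\tau\|_q^q+c\int_0^\tau t^{1+\frac qm}\|u^h_t\|_{q+m}^{q+m}\dd t\Big]\le C+\tfrac12\E\|h\|^2.
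\]
\end{theorem}
\begin{proof}
Write $u=u^h$. Take $\kappa<\kappa'<\kappa_*$ and $\phi(r)=\kappa'|r|^q$, so that $r\psi(r)=d|r|^{q+m}$ for some $d>0$. Let $(\theta_j)_{j\ge0}$ be a continuous even partition of unity, with $\theta_0$ supported in $[-2,2]$ and $\theta_j$ supported in $\{2^{j-1}\le|r|\le2^{j+1}\}$ for $j\ge1$. Define $\phi_j''=\theta_j\phi''$ with $\phi_j(0)=\phi_j'(0)=0$, let $\psi_j$ be associated to $\phi_j$, and set
\[
w^j=u-Z^{2^j},\qquad F=\sum_{j\ge0}\int\phi_j(w^j).
\]
Since $|w^j-u|\le X$, only those $j$ with $2^j\le2(|u|+X)$ contribute at a given point. The functions $\phi_j'$ and $\psi_j$ are non-decreasing, and $\phi_j$ is non-decreasing in $|r|$. Hence
\begin{gather*}
\phi((|u|-X)_+)\le\sum_j\phi_j(w^j)\le\phi(|u|+X),\qquad\Big|\sum_j\phi_j'(w^j)\Big|\le\phi'(|u|+X),\\
\psi(u-X)\le\sum_j\psi_j(w^j)\le\psi(u+X).
\end{gather*}
We apply Lemma \ref{lem:test} to each $\phi_j$, with $K=2^j$, $b=2$, $\eps=\frac12$, and sum. The damping satisfies
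\[
\sum_j\psi_j(w^j)(u-\mfm)\ge d|u|^{q+m}-CX(|u|+X)^{q+m-1}.
\]
If $h\ne0$ then $q=m+2$, and by \eqref{eq:HJ},
\[
\sum_j\phi_j'(w^j)h\le\tfrac12h^2+\frac{\kappa'}{\kappa_*}d|u|^{q+m}+CX(|u|+X)^{q+m-1}.
\]
As $\phi_j''\le C2^{j(q-2)}$, the error terms form geometric sums, which are bounded by
\[
C(|u|+X)^{q+m-1}+CX^{2m}\|u\|_1^2(|u|+X)^{q+m-m'-2}.
\]
After integration in space, all remainders have degree at most $q+m-m'$ in $\|u\|_{q+m}$. By Young's inequality there are $c>0$, $n\ge q$ and a local martingale $M$ with
\[
\dd F\le\big(-2c\|u\|_{q+m}^{q+m}+CX^n+\tfrac12\|h_t\|_2^2\big)\dd t+\dd M.
\]
Next, $(1+\frac qm)t^{q/m}F\le c\,t^{1+q/m}\|u\|_{q+m}^{q+m}+CX^q$ and $F\ge\kappa\|u\|_q^q-CX^q$. We integrate $\dd(t^{1+q/m}F)$ up to $\tau$, localise, take expectations and apply Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:GWP}]
First let $\zeta$ be continuous. Theorem \ref{th:apriori} with $q=3m+4$ gives $\E\int_s^{T^*\wedge1}\|N(u_t)\|_4^4\dd t\le C_s$ for every $s>0$, the integral being zero if $T^*\le s$. Since $\|\partial_xe^{t\Delta}y\|_\infty\lesssim t^{-5/8}\|y\|_4$ and $t^{-5/8}\in L^{4/3}(0,1)$, for $s<t<T^*$ and $t\le1$ we have
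\[
\|u_t\|_\infty\le\|e^{(t-s)\Delta}u_s\|_\infty+CX+C\|N(u)\|_{L^4([s,t]\times\T)}.
\]
Thus $T^*>1$ a.s., and $T^*=\infty$ by the Markov property. Taking $s=t/2$ and using the bound on $\E\|u_s\|_q^q$ gives $\sup_\zeta\E\|u_t\|_\infty<\infty$ for $t\le1$. The Markov property extends this to all $t$. For general $\zeta$ we restart at time $s$ on the event $\{T^*>s\}$ and let $s\to0$. The regularity follows from Proposition \ref{prop:LWP}.
\end{proof}

By \eqref{eq:G1}, each $u^h$ is also global. Theorem \ref{th:BD} with $\Phi=n\wedge\kappa\|u_1\|_{m+2}^{m+2}$, Theorem \ref{th:apriori} and monotone convergence give the following.

\begin{corollary}\label{cor:exp}
For all $\kappa<\kappa_*$, we have $\sup_{\zeta\in C_\mfm(\T)}\E\exp\big(\kappa\|u_1(\zeta)\|_{m+2}^{m+2}\big)<\infty$.
\end{corollary}

\section{Invariant Measure}\label{sec:inv}
Let $P_t(\zeta,\cdot)=\mcL(u_t(\zeta))$. We use a coupling by change of measure, as in \cite{ATW}, arranged so that H\"older continuity of $N$ suffices.

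\begin{lemma}\label{lem:Doeblin}
For $r>0$ there are $\tau\in(0,\frac12)$ and $c_0>0$ such that $\|P_\tau(\zeta,\cdot)-P_\tau(\tilde\zeta,\cdot)\|_{\TV}\le1-c_0$ for all $\zeta,\tilde\zeta\in C_\mfm(\T)$ of norm at most $r$.
\end{lemma}
\begin{proof}
Let $u=u(\zeta)$ and $\varsigma=\inf\{t:\|u_t\|_\infty\ge r+2\}$. By \eqref{eq:mild} and \eqref{eq:smalltime}, $\PP(\varsigma>\tau)\ge\frac12$ for all small $\tau$, uniformly in $\zeta$. Let $t_j=\tau(1-2^{-j})$ and $\tau_j=t_{j+1}-t_j$. With $y=u^h(\tilde\zeta)-u$, define $h$ inductively by
\[
h_t=-\tau_j^{-1}e^{(t-t_j)\Delta}y_{t_j}\indic_{t<\varsigma},\qquad t\in(t_j,t_{j+1}],
\]
and $h=0$ after $\tau$. For $t\in[t_j,t_{j+1}]$ with $t\le\varsigma$,
\[
y_t=\frac{t_{j+1}-t}{\tau_j}e^{(t-t_j)\Delta}y_{t_j}-\int_{t_j}^t\partial_xe^{(t-s)\Delta}\big(N(u_s+y_s)-N(u_s)\big)\dd s.
\]
As long as $\|y\|_\infty\le2r+1$, the integral is bounded by $C\tau_j^{1/2}\sup_{s\in[t_j,t]}\|y_s\|_\infty^{m'}$. For small $\tau$ it follows that the level $2r+1$ is not reached before $\varsigma\wedge\tau$, and that $\|y_t\|_\infty\le C\tau_j^{1/2}$ on $[t_j,t_{j+1}\wedge\varsigma]$ for $j\ge1$. Inserting this bound once more gives $\|y_{t_{j+1}}\|_\infty\le C\tau_j^{(1+m')/2}$ for $j\ge1$ and $t_{j+1}\le\varsigma$. Hence $\|h\|^2\le\sum_j\tau_j^{-1}\|y_{t_j}\|_\infty^2\indic_{t_j<\varsigma}$ is bounded by a deterministic constant, and $y_\tau=0$ on $\{\varsigma>\tau\}$.

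By \eqref{eq:G1}, $P_\tau(\zeta,A)-\frac12\le CP_\tau(\tilde\zeta,A)^{1/2}$ for every Borel set $A$. If $P_\tau(\zeta,A)-P_\tau(\tilde\zeta,A)>1-c_0$, this gives $\frac12-c_0\le C\sqrt{c_0}$, which is false for small $c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:erg}]
By Theorem \ref{th:GWP} there is $r$ with $\PP(\|u_{1/2}(\zeta)\|_\infty\le r)\ge\frac12$ for all $\zeta$. Running two solutions independently until time $\frac12$ and applying Lemma \ref{lem:Doeblin} gives $\|P_1(\zeta,\cdot)-P_1(\tilde\zeta,\cdot)\|_{\TV}\le1-c_0/4$ for all $\zeta,\tilde\zeta\in\mcC^{\alpha_0}_\mfm$. So $P_1^*$ is a strict contraction in total variation. Its unique fixed point $\nu$ is invariant under every $P_t$, and $\|P_t(\zeta,\cdot)-\nu\|_{\TV}\le(1-c_0/4)^{\lfloor t\rfloor}$. By Theorem \ref{th:GWP}, $\nu(\mcC^\alpha_\mfm)=1$.

For the support we follow \cite[Sec.~5.3]{CHM}. Given $\zeta,y\in\mcC^\alpha_\mfm$, the path $e^{t\Delta}\zeta+t(y-e^\Delta\zeta)$ solves \eqref{eq:mild} for some $Z^y\in C_1\mcC^\alpha_0$ with $Z^y_0=0$. The Cameron--Martin space of $Z$ is dense among such paths, so $Z^y$ lies in the support of $Z$ \cite[Thm.~3.6.1]{Bog}. By Proposition \ref{prop:LWP}, $y$ lies in the support of $P_1(\zeta,\cdot)$ in $\mcC^\alpha_\mfm$. Integrate over $\zeta$ against $\nu$.
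\end{proof}

\section{Tail Asymptotics}\label{sec:tails}
\subsection{Lower Bound}
\begin{proposition}\label{prop:lower}
For all $p\in[1,\infty]$, $\liminf_{\lambda\to\infty}\lambda^{-\gamma_p}\log\nu(\|u\|_p>\lambda)\ge-\kappa_p$.
\end{proposition}
\begin{proof}
Fix $v\in\mcA_\ell$ with $v_T\neq0$, where $\ell<\infty$ if $p\le m+2$ and $\ell=\infty$ otherwise. After a delay we may assume $v_t=0$ for $t\le1$. Let $L\to\infty$ and $R=L^{m/2}$. If $\ell<\infty$ we restrict to those $L$ with $R\in4\ell\mathbb N$; consecutive such $L$ have ratio tending to $1$.

\emph{Step 1: the control.} We define $v^L,F^L,g^L$ on $[0,T]\times\T_R$ with $(\partial_t-\partial_{xx})v^L+\partial_xF^L=g^L$. If $\ell<\infty$, take $(v^L,F^L,g^L)=(v,f(v)V,g)$ and put $\varrho(t)=(1-t)_+$. If $\ell=\infty$, put $\varrho=1$ and $\vartheta(x)=\vartheta_0(x/\log L)$, where $\vartheta_0$ is a smooth even cut-off equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Then take
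\[
v^L=\vartheta v,\qquad F^L=\vartheta f(v)V+2\vartheta'v,\qquad g^L=\vartheta g+\vartheta''v+\vartheta'f(v)V.
\]
In this case $g^L\to g$ in $L^2$.

Choose $r$ with $\nu(\|\zeta\|_\infty\le r)\ge\frac12$. Fix $\zeta$ in this ball and a zero $x_0$ of $\mcI\zeta$. In the variables $s=L^{-m}t$, $y=x_0+x/R$, define for $t\le T$
\begin{align*}
h_s(y)&=L^{m+1}\big(g^L_t(x)-\overline{g^L_t}\big)+L^m\varrho'(t)e^{s\Delta}(\zeta-\mfm)(y),\\
Y_t(x)&=L^{-1}\big[\mfm+\varrho(t)e^{s\Delta}(\zeta-\mfm)+Z_s\big](y).
\end{align*}
The second term of $h$ has energy $O(L^m)$, and is absent if $\ell=\infty$. Therefore
\begin{equation}\label{eq:cost}
\tfrac12\|h\|^2\le\begin{cases}L^{m+2}(\mcJ(v)/2\ell+o(1)),&\ell<\infty,\\ L^{2+m/2}(\mcJ(v)+o(1)),&\ell=\infty.\end{cases}
\end{equation}
Set $\hat u_t(x)=L^{-1}u^h_s(y)$ and $\tilde u=v^L-\overline{v^L}+Y$. These agree at $t=0$, and they satisfy the equation of Lemma \ref{lem:stab} on $\T_R$ with $e=N(\tilde u)-F^L$.

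\emph{Step 2: the residual is small.} By \eqref{eq:smalltime}, with probability tending to $1$ we have $\|Z_s\|_\infty\le1$ and $\|\mcI Z_s\|_\infty\le L^{1/2}/R$ for all $s\le TL^{-m}$. On this event $|Y|\lesssim L^{-1}$. We claim that $e\to0$ uniformly, at a rate independent of $\zeta$.

Let $\ell<\infty$, so that $\overline{v^L}=0$ and $\mcI v^L=V$. For $t\le1$ we have $|e|=|N(Y)|\lesssim L^{-m}R/L\to0$. For $t\ge1$ we have $|\mcI Y|\le L^{-1/2}$, so $e=f(v+Y)(V+\mcI Y)-f(v)V\to0$.

Let $\ell=\infty$ and $|x|\le R/2$. Then $\overline{v^L}=O(1/R)$ and $\mcI v^L=\int_0^xv^L-x\overline{v^L}$. Since $\mcI\zeta$ is Lipschitz and vanishes at $x_0$, we also have $|\mcI Y|\lesssim(1+|x|)/L+L^{-1/2}$. There are three regions.
\begin{itemize}
\item For $|x|\le\log L$ we have $\tilde u=v+o(1)$, $\mcI\tilde u=V+o(1)$ and $F^L=f(v)V$.
\item For $\log L\le|x|\le2\log L$ we have $v\lesssim1/|x|$, by monotonicity and integrability. So $\tilde u$ and $F^L$ tend to zero, while $\mcI\tilde u$ is bounded.
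\item For $|x|\ge2\log L$ we have $|e|\lesssim(L^{-m}+R^{-m})(1+R/L)$, which tends to zero because $m(1-m)/2<1$.
\end{itemize}
This proves the claim.

\emph{Step 3: conclusion.} Lemma \ref{lem:stab} gives $\|\mcI(\hat u_T-\tilde u_T)\|_\infty\to0$, and we know that $\|\tilde u_T-v^L_T\|_\infty\to0$. Testing against a fixed $\varphi\in C_c^\infty(-\ell,\ell)$ and optimising in $\varphi$, we get $\|\hat u_T\|_{L^p(\T_R)}\ge\|v_T\|_p-o(1)$ if $\ell=\infty$. If $\ell<\infty$, the same bound holds on each of the $R/2\ell$ cells of length $2\ell$. So with probability at least $\frac12$, for large $L$,
\[
\|u^h_{TL^{-m}}\|_p\ge(1-o(1))\begin{cases}L(2\ell)^{-1/p}\|v_T\|_{L^p(-\ell,\ell)},&\ell<\infty,\\ L^{1-\frac m{2p}}\|v_T\|_{L^p(\R)},&\ell=\infty.\end{cases}
\]
Apply \eqref{eq:G2} and \eqref{eq:cost}, integrate over $\zeta$ using the invariance of $\nu$, and optimise over $v$. For $\ell=\infty$ we use that $(1-\frac m{2p})\gamma_p=2+\frac m2$.
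\end{proof}

By Corollary \ref{cor:exp} and invariance, for $p\le m+2$,
\begin{equation}\label{eq:bulk}
\limsup_{\lambda\to\infty}\lambda^{-(m+2)}\log\nu(\|u\|_p>\lambda)\le-\kappa_*.
\end{equation}
Comparing with Proposition \ref{prop:lower} gives $\kappa_p\ge\kappa_*$ for these $p$. Together with Proposition \ref{prop:kappa}, this shows that $S_p:=\kappa_p^{-1/\gamma_p}$ is positive and finite for all $p$. It also already proves Theorem \ref{th:tails} for $p=m+2$, and for $p<m+2$ when $m\ge1$.

\subsection{Rescaled Entropy Inequalities}
For the upper bound we fix $p\ne m+2$ and set
\[
(R,\mu,\ell)=\begin{cases}(L^{m/2},1,\infty),&p>m+2,\\(1,0,\frac12),&p<m+2,\end{cases}\qquad\sigma^2=RL^{-m-2}.
\]
In both cases $(LR^{-1/p})^{\gamma_p}=\sigma^{-2}$. Take any sequence $L\to\infty$, any $\zeta=\zeta_L\in C_\mfm(\T)$, and any controls $h=h_L$ with $\frac12\|h\|^2\le\sigma^{-2}$. On $[-L^m/2,0]\times\T_R$ define
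\[
w_t(x)=L^{-1}(u^h-Z^L)_{1+L^{-m}t}(x/R),\qquad g_t(x)=L^{-m-1}h_{1+L^{-m}t}(x/R).
\]
Then $\frac12\iint g^2\le1$. Our aim is to show that $\PP(\|w_0\|_p>S_p+\eps)\to0$ for every $\eps>0$.

We apply Theorem \ref{th:apriori} with $q=m+2$, both at $\tau=1$ and at the first time in $[\frac12,1]$ at which $\sigma^2\|u^h\|_{m+2}^{m+2}$ reaches a given level. It shows that
\[
\Gamma_L:=\sup_t\|w_t\|_{m+2}^{m+2}+\int_{-L^m/2}^0\|w_t\|_{2m+2}^{2m+2}\dd t\qquad\text{and}\qquad L^{-1}\sup_{t\in[\frac12,1]}\|u^h_t\|_1
\]
are bounded in probability.

Fix a probability density $\pi\in C_c^\infty(0,1)$, and for $k,a>0$ let
\[
\phi_{k,a}(r)=\int_0^1(|r|-k-az)_+\pi(z)\dd z.
\]
Then $(|r|-k-a)_+\le\phi_{k,a}\le(|r|-k)_+$, $\partial_k\phi_{k,a}=-|\phi_{k,a}'|$ and $\partial_k^2\phi_{k,a}=\phi''_{k,a}$. Moreover $|\phi_{k,a}'|$ equals $0$ for $|r|\le k$ and $1$ for $|r|\ge k+a$. For $\phi=\phi_{k,a}$ with $k+a\le b$, apply Lemma \ref{lem:test} to $\phi(\cdot/L)$, with $K=L$ and $\eps=L^{-m'/2}$. After rescaling it gives
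\begin{equation}\label{eq:entropy}
\dd\!\int\phi(w)\le\int\Big[-\mu_L\phi''(w)|\partial_xw|^2-\psi(w)w+\phi'(w)g+\eps_L\big(\phi''(w)+|\psi(w)|\big)\Big]\dd x\dd t+\dd M^{k,a}.
\end{equation}
Here $\mu_L=(1-L^{-m'/2})R^2L^{-m}\to\mu$, the martingale satisfies $\dd\langle M^{k,a}\rangle\le\sigma^2|\{|w_t|>k\}|\dd t$, and
\[
\eps_L=L^{-1}(1+X+|\mfm|)+C_bX^{2m}L^{-m'/2}\sup_{t\in[\frac12,1]}(L^{-1}\|u^h_t\|_1)^2\to0\quad\text{in probability}.
\]

Fix $a$, $T$ and a compact interval of positive levels $k$. Then \emph{the last two terms of \eqref{eq:entropy}, integrated over $[s,t]$, tend to zero in probability, uniformly in $k$ and $-T\le s\le t\le0$.} For the term with $\eps_L$ this follows from $|\{|w_t|>k\}|\le\Gamma_Lk^{-m-2}$. For the martingales, start them at $-T$ and stop when $\|w_t\|_{m+2}$ reaches a fixed level. Doob's inequality gives $\E\sup_t|M^{k,a}_t|^2\lesssim\sigma^2$ and $\E\sup_t|M^{k,a}_t-M^{k',a}_t|^2\lesssim\sigma^2|k-k'|^2$, and Kolmogorov's criterion in $k$ applies.

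\subsection{Symmetrisation}
The transport term does not appear in \eqref{eq:entropy}. This allows us to compare $w$ with a symmetric solution of the control problem.

\begin{proposition}\label{prop:symm}
\emph{(i)} If $p<\infty$, then $\PP(\||w_0|\wedge A\|_p>S_p+\eps)\to0$ for all $A,\eps>0$.

\emph{(ii)} If $\mu=1$ and $k>S_\infty$, then $\sup_{t\in[-1,0]}\int(|w_t|-k)_+\to0$ in probability.
\end{proposition}
\begin{proof}
Suppose that one of the claims fails. By a diagonal argument we can choose $L_n\to\infty$ and realisations $w^n,g^n$ with three properties: the claim is violated by a fixed margin; $\Gamma_{L_n}\le\Gamma$ for a constant $\Gamma$; and the last two terms of \eqref{eq:entropy} tend to zero, uniformly as above, for all $T$, all compact intervals of levels and all $a\in\{1,\frac12,\frac13,\dots\}$. The rest of the proof is deterministic, and we pass to subsequences freely.

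\emph{Step 1: an inequality in the level variable.} Fix $\delta\in(0,1)$ and $T\ge1+\Gamma\delta^{-2m-2}$. There are $t_n\in[-T,-1]$ with $\|w^n_{t_n}\|_{2m+2}\le\delta$. Let
\[
\theta=\frac{2m+1}{2m+2},\qquad\omega(k)=\sup_{x>0}(\delta x^\theta-kx)=c_\delta k^{-2m-1}.
\]
Choose $0<k_-<k_+$ such that $\Gamma k^{-m-1}\le\omega(k)+\delta/2$ for $k\notin(k_-,k_+)$. Put $x_+=1+\Gamma k_-^{-m-2}$ and choose $a\le\delta/4x_+$. With $\phi=\phi_{k,a}$ define
\[
G^n(t,k)=\tfrac12\int\phi(w^n_t),\qquad x^n=-\partial_kG^n=\tfrac12\int|\phi'(w^n_t)|,\qquad D^n=\tfrac12\int\phi''(w^n_t)|\partial_xw^n_t|^2.
\]
For $k\ge k_-$ we have $x^n\le x_+-1$, and each $k$-derivative of $G^n$ is bounded uniformly in $n,t$. By H\"older's inequality,
\begin{equation}\label{eq:boundary}
G^n(t_n,k)\le\omega(k)\quad\text{for all }k,\qquad G^n(t,k)\le\omega(k)+\delta/2\quad\text{for }k\notin(k_-,k_+).
\end{equation}
Let $g^{n*}_t$ be the symmetric decreasing rearrangement of $|g^n_t|$ on $\R$, and let $H^n(t,x)=\int_0^xg^{n*}_t$. Since $|\phi'|\le1$, the bathtub principle gives $\frac12\int\phi'(w^n)g^n\le H^n(t,x^n)$. Also $|\psi|\ge f(k)|\phi'|$ and, by convexity, $|r\phi'(r)|\ge\phi(r)+k|\phi'(r)|$. So \eqref{eq:entropy} yields
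\begin{equation}\label{eq:G}
G^n(t,k)-G^n(s,k)\le\int_s^t\Big[-\mu_{L_n}D^n-f(k)(G^n+kx^n)+H^n(r,x^n)\Big]\dd r+o(1),
\end{equation}
uniformly in $-T\le s\le t\le0$ and $k\in[k_-,k_+]$.

If $\mu=1$ and $n$ is large, then for $k\ge k_-$ and a.e.\ $t$,
\begin{equation}\label{eq:D}
G^n(t,k)>\delta/4\quad\Longrightarrow\quad D^n\ge1/\partial_k^2G^n.
\end{equation}
Indeed, $\max|w^n_t|>k+a$, since otherwise $G^n\le ax_+\le\delta/4$. Also $\min|w^n_t|<k_-$, since $R\to\infty$. So $|\phi'(w^n_t)|$ takes the values $0$ and $1$ on a circle, and $2\le\int\phi''(w^n_t)|\partial_xw^n_t|\le2(D^n\partial_k^2G^n)^{1/2}$.

\emph{Step 2: a barrier.} We may assume that $g^{n*}\rightharpoonup g^*$ weakly in $L^2([-T,0]\times\R)$. The limit is symmetric decreasing in $x$, is supported in $|x|\le\ell$, and satisfies $\frac12\iint(g^*)^2\le1$. By cutting off and mollifying we find a smooth symmetric decreasing $\bar g$, compactly supported in $(-T,0]\times(-\ell,\ell)$, such that
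\[
\tfrac12\iint\bar g^2\le1,\qquad\int_{-T}^0e(t)\dd t\le\delta,\quad\text{where }e(t)=\sqrt{x_+}\,\|g^*_t-\bar g_t\|_2.
\]
Let $\bar H(t,x)=\int_0^x\bar g_t$. Choose $c>0$ with $ck_+^2\le\delta$ and $2ck_+\|\bar g\|_\infty\le\delta/4T$. Set $\bar\mu=1$ if $\mu=1$, and $\bar\mu=c\delta/2T$ if $\mu=0$. Let $\bar v$ be the solution given by Lemma \ref{lem:PDE}, with viscosity $\bar\mu$ and forcing $\bar g$, started at time $-T$. By Definition \ref{def:A}, applied to $\bar v_t(\sqrt{\bar\mu}\,x)$,
\begin{equation}\label{eq:vbar}
\|\bar v_t\|_{L^p(-\ell,\ell)}\le S_p,\qquad\text{and}\quad\|\bar v_t\|_\infty\le S_\infty\ \text{ if }\mu=1.
\end{equation}
Define
\[
B(t,x)=\int_0^{x\wedge\ell}\bar v_t+\delta x^\theta,\qquad G^0(t,k)=\max_{x>0}\big(B(t,x)-kx\big)\ge\omega(k).
\]
Since $\partial_xB$ decreases strictly and continuously from $\infty$ to $0$, there is a unique maximiser $x^0(t,k)$, and it is continuous. Thus $G^0$ is $C^1$, with $\partial_kG^0=-x^0$ and $\partial_tG^0=\partial_tB(t,x^0)$. Where $x^0<\ell$, the derivative $\partial_k^2G^0=-1/\partial_{xx}B(t,x^0)$ is continuous and positive. On $(0,\ell)$, \eqref{eq:Vbar} gives $\partial_tB\ge\bar\mu\partial_{xx}B-f(\partial_xB)B+\bar H$. So, where $x^0<\ell$,
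\begin{equation}\label{eq:super}
\partial_tG^0\ge-\bar\mu/\partial_k^2G^0-f(k)(G^0+kx^0)+\bar H(t,x^0).
\end{equation}
Our barrier is
\[
\bar G(t,k)=G^0(t,k)-ck^2+2\delta+\frac{\delta(t+T)}T+\int_{-T}^te.
\]
It satisfies $G^0+\delta\le\bar G\le G^0+4\delta$ for $k\le k_+$.

\emph{Step 3: comparison.} We claim that $Y^n:=G^n-\bar G<0$ on $[t_n,0]\times[k_-,k_+]$ for large $n$. If not, let $s_n$ be the first time at which $Y^n$ vanishes, say at $k_n$, and assume $(s_n,k_n)\to(s_*,k_*)$. By \eqref{eq:boundary}, $Y^n\le-\delta/2$ for $t=t_n$ and for $k=k_\pm$. As $Y^n$ is uniformly Lipschitz in $k$, we have $k_*\in(k_-,k_+)$.

From $\partial_kY^n(s_n,k_n)=0$ we get
\[
x^n(s_n,k_n)\to x_*:=x^0(s_*,k_*)+2ck_*.
\]
In particular $x_*<x_+$. Also $x^0(s_*,k_*)<\ell$, because $x^n\le\frac12$ when $\mu=0$. Put $\Lambda=\partial_k^2G^0(s_*,k_*)$.

Write $o_\tau(1)$ for quantities that vanish when first $n\to\infty$ and then $\tau\to0$. By \eqref{eq:G},
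\[
G^n(s_n,k_n)-G^n(t,k_n)\le C\sqrt{s_n-t}+o(1)\qquad\text{for }t\in[t_n,s_n].
\]
Hence $\liminf(s_n-t_n)>0$. Moreover, for $t\in[s_n-\tau,s_n]$ we have $Y^n(t,k_n)\ge-o_\tau(1)$, while $Y^n(t,\cdot)\le0$. The functions $\partial_k^2Y^n(t,\cdot)$ are bounded and equicontinuous near $k_*$. Taylor's formula therefore gives, at $(t,k_n)$ and uniformly in these $t$,
\[
G^n=\bar G(s_*,k_*)+o_\tau(1),\qquad x^n=x_*+o_\tau(1),\qquad0\le\partial_k^2G^n\le\Lambda-2c+o_\tau(1).
\]
We now compare the three terms of \eqref{eq:G} with those of \eqref{eq:super} at $(s_*,k_*)$.

For the dissipation, $-\mu_{L_n}D^n\le-\bar\mu/\Lambda+\delta/4T+o_\tau(1)$. This follows from \eqref{eq:D} if $\mu=1$, and from $\Lambda\ge2c$ and the choice of $\bar\mu$ if $\mu=0$.

For the damping, $G^n+k_nx^n\ge G^0+k_*x^0-o_\tau(1)$.

For the forcing, fix $x'\in(x_*,x_+)$ with $\|\bar g\|_\infty(x'-x_*)\le\delta/4T$. By monotonicity of $H^n$ in $x$ and weak convergence, for small $\tau$,
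\begin{align*}
\int_{s_n-\tau}^{s_n}H^n(t,x^n)\dd t&\le\int_{s_n-\tau}^{s_n}\big(\bar H(t,x')+e(t)\big)\dd t+o(1)\\
&\le\tau\Big(\bar H(s_*,x^0)+\frac\delta{2T}+o_\tau(1)\Big)+\int_{s_n-\tau}^{s_n}e+o(1).
\end{align*}
Subtracting the increment of $\bar G$, we arrive at
\[
0\le Y^n(s_n,k_n)-Y^n(s_n-\tau,k_n)\le\tau\Big(\frac{3\delta}{4T}-\frac\delta T+o_\tau(1)\Big)+o(1).
\]
This is false for small $\tau$ and large $n$, which proves the claim.

\emph{Step 4: conclusion.} By Step 3 and \eqref{eq:boundary}, $G^n\le G^0+4\delta$ on $[-1,0]\times(0,\infty)$. Also $G^0(t,k+\delta)\le\frac12\int_{-\ell}^\ell(\bar v_t-k)_++\omega(\delta)$ and $\omega(\delta)\le\delta$. Since $a\le\delta$,
\begin{equation}\label{eq:major}
\int(|w^n_t|-k-2\delta)_+\le\int_{-\ell}^\ell(\bar v_t-k)_++10\delta,\qquad t\in[-1,0],\ k>0.
\end{equation}
If $\mu=1$, taking $k=S_\infty$ and $\delta$ small contradicts the failure of (ii), by \eqref{eq:vbar}. For (i), integrate \eqref{eq:major} against $p(p-1)k^{p-2}$ over $(0,A)$, or let $k\to0$ if $p=1$. This gives
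\[
\|(|w^n_0|\wedge A-2\delta)_+\|_p^p\le S_p^p+10\delta pA^{p-1}.
\]
Finally, $\||w^n_0|\wedge2\delta\|_p^p$ is at most $(2\delta)^{p-m-2}\Gamma$ if $\mu=1$, and at most $(2\delta)^p$ if $\mu=0$. For small $\delta$ this contradicts the failure of (i).
\end{proof}

\subsection{Upper Bound}
\begin{lemma}[De Giorgi Iteration]\label{lem:DG}
If $\mu=1$, $k>S_\infty$ and $\eps>0$, then $\PP(\|w_0\|_\infty>k+\eps)\to0$.
\end{lemma}
\begin{proof}
Let $a_j=\eps2^{-j-1}$, $k_0=k$, $k_{j+1}=k_j+a_j$, $\phi_j=\phi_{k_j,a_j}$ and $I_j=[-2^{-j},0]$. Set
\[
E_j=\sup_{t\in I_{j+1}}\int\phi_j(w_t)+\int_{I_{j+1}}\!\int\phi_j''(w)|\partial_xw|^2,\qquad A_j=\big|\{(t,x)\in I_j\times\T_R:|w|>k_j\}\big|.
\]
Let $M_j$ be the maximal modulus on $I_j$ of the martingale $M^{k_j,a_j}$, started at $-2^{-j}$. Its total quadratic variation is at most $\sigma^2A_j$.

We use \eqref{eq:entropy} with $b=k+\eps+1$. We work on the event $\Omega_L$ that $\eps_L\le k\wedge1$ and $\Gamma_L<Rk^{m+2}$, whose probability tends to $1$. On $\Omega_L$ we have $\eps_L|\psi(w)|\le\psi(w)w$ and $\min|w_t|<k$. Averaging the initial time in \eqref{eq:entropy} over $I_j\setminus I_{j+1}$ gives
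\begin{equation}\label{eq:Cacc}
E_j\le C\Big(2^j\int_{I_j}\!\int\phi_j(w)+A_j^{1/2}+2^jA_j+M_j\Big).
\end{equation}
In particular $E_0\to0$ in probability, by Proposition \ref{prop:symm}(ii) at a level in $(S_\infty,k)$.

The function $z=|\phi_j'(w_t)|$ satisfies $z^2\le C2^j\phi_j(w_t)$ and $|\partial_xz|^2\le C2^j\phi_j''(w_t)|\partial_xw_t|^2$. If $\max|w_t|>k_{j+1}$, then $z$ takes the values $0$ and $1$, so $1\le\|z\|_2^2\|\partial_xz\|_2^2$. The set of such $t\in I_{j+1}$ therefore has measure at most $C4^jE_j^2$. For each of them, $|\{|w_t|>k_{j+1}\}|\le\|z\|_2^2\le C2^jE_j$. As $\phi_{j+1}\le\phi_j$, it follows that
\[
A_{j+1}\le C8^jE_j^3,\qquad\int_{I_{j+1}}\!\int\phi_{j+1}(w)\le C4^jE_j^3.
\]
By \eqref{eq:Cacc}, $E_{j+1}\le C_1(16^jE_j^{3/2}+M_{j+1})$ whenever $E_j\le1$, for some $C_1\ge1$.

Let $e_j=(512C_1)^{-2}256^{-j}$, so that $C_116^je_j^{3/2}=e_{j+1}/2$. On $\Omega_L\cap\{E_j\le e_j,\ E_{j+1}>e_{j+1}\}$ we have $M_{j+1}>e_{j+1}/2C_1$, while the quadratic variation is at most $C\sigma^28^je_j^3$. By stopping and Doob's inequality, this event has probability at most $C\sigma^28^je_j$. Summing over $j$, we find that $E_j\le e_j$ for all $j$ with probability tending to $1$. On that event $\int(|w_0|-k-\eps)_+\le\inf_jE_j=0$.
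\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tails}]
By Proposition \ref{prop:lower}, \eqref{eq:bulk} and Proposition \ref{prop:kappa}, it remains to prove the upper bound for $p\ne m+2$. We first note that $\PP(\|w_0\|_p>S_p+\eps)\to0$ for all $\eps>0$. For $p=\infty$ this is Lemma \ref{lem:DG}. For $m+2<p<\infty$ it follows from that lemma and Proposition \ref{prop:symm}(i) with $A=S_\infty+1$. For $p<m+2$ it follows from Proposition \ref{prop:symm}(i) and the bound $\|(|w_0|-A)_+\|_p^p\le\Gamma_LA^{p-m-2}$.

Let $\lambda=(S_p+2\eps)LR^{-1/p}$. Since $\|u^h_1\|_p\le LR^{-1/p}\|w_0\|_p+X$, and since $\zeta_L$ and $h_L$ were arbitrary,
\[
\pi_L:=\sup\big\{\PP(\|u^h_1(\zeta)\|_p>\lambda):\ \zeta\in C_\mfm(\T),\ \tfrac12\|h\|^2\le\sigma^{-2}\big\}\to0.
\]
Apply Theorem \ref{th:BD} to $\Phi=\sigma^{-2}\indic\{\|u_1\|_p>\lambda\}$. The random variable in the supremum is at most $\sigma^{-2}$, and it is non-positive unless $\|u^h_1\|_p>\lambda$ and $\frac12\|h\|^2<\sigma^{-2}$. Stopping $h$ when $\frac12\int_0^t\|h_s\|_2^2\dd s$ reaches $\sigma^{-2}$, we get
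\[
\sigma^{-2}+\log\PP(\|u_1(\zeta)\|_p>\lambda)\le\sigma^{-2}\pi_L\qquad\text{for all }\zeta.
\]
Now $\sigma^{-2}=(S_p+2\eps)^{-\gamma_p}\lambda^{\gamma_p}$. Integrate the resulting bound on the probability against $\nu$, and let $L\to\infty$ and then $\eps\to0$.
\end{proof}

\appendix
\section{The Control Problem}\label{app}
\begin{lemma}\label{lem:PDE}
Let $\ell\in(0,\infty]$ and $\bar\mu>0$. Let $g$ be smooth, symmetric decreasing in $x$, and compactly supported in $(0,T]\times(-\ell,\ell)$. There is $v$ such that $v_t(\sqrt{\bar\mu}\,x)$ lies in $\mcA_{\ell/\sqrt{\bar\mu}}$, $\partial_xv$ is continuous, and
\begin{equation}\label{eq:Vbar}
\partial_tV=\bar\mu\partial_{xx}V-f(v)V+\int_0^xg\qquad\text{classically on }[0,T]\times[-\ell,\ell].
\end{equation}
\end{lemma}
\begin{proof}
Assume first that $\ell<\infty$, and replace $f$ by $f_n(r)=\chi(r^2+1/n)^{m/2}-\chi n^{-m/2}\ge0$. Extend $g$ by odd reflection about $\pm\ell$. The periodic problem
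\[
\partial_tv-\bar\mu\partial_{xx}v+f_n'(v)V\partial_xv+f_n(v)v=g,\qquad v_0=0,
\]
has a unique local smooth solution, which inherits the symmetries of $g$. The maximum principle gives $0\le v\le T\|g\|_\infty$ on $[-\ell,\ell]$, so the solution exists on $[0,T]$. The derivative $z=\partial_xv$ solves a linear parabolic equation on $(0,\ell)$, with source $\partial_xg\le0$ and boundary values $z(0)=0$, $z(\ell)\le0$. Hence $z\le0$ there. Integrating the equation gives $\int_{-\ell}^\ell v_t\le\int_0^T\int_{-\ell}^\ell g$.

The flux $f_n(v)V$ is therefore bounded uniformly in $n$ and $\ell$. Duhamel's formula gives a uniform H\"older bound on $v$, hence on the flux, and hence on $\partial_xv$. By the Arzel\`a--Ascoli theorem we may let $n\to\infty$, and also $\ell\to\infty$ if required. Integrating the limiting equation from $0$ to $x$ gives \eqref{eq:Vbar}.
\end{proof}

\begin{proposition}\label{prop:kappa}
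\emph{(i)} $\kappa_p<\infty$ for all $p$, and $\kappa_p>0$ for $p>m+2$.

\emph{(ii)} $\kappa_p\le\kappa_*$ if $p=m+2$, or if $p<m+2$ and $m\ge1$.
\end{proposition}
\begin{proof}
(i) Finiteness follows from Lemma \ref{lem:PDE}. Let $v\in\mcA_\infty$ and $p>m+2$. The flux is bounded, so $v$ is locally in $L^2_tH^1_x$. Test \eqref{eq:skeleton} with $\phi'(v)$, where $\phi(r)=\kappa_*|r|^{m+2}$, times a spatial cut-off. The cut-off can be removed because $v_t$ is bounded in $L^1\cap L^\infty$. By \eqref{eq:HJ},
\[
\kappa_*\|v_t\|_{m+2}^{m+2}\le\iint\big(\phi'(v)g-v\psi(v)\big)\le\mcJ(v).
\]
Extend $v$ by zero to negative times, and write Duhamel's formula on $[T-1,T]$ at $x=0$. The flux has the sign of $x$, so its contribution is non-positive. Thus
\[
\|v_T\|_\infty=v_T(0)\le C\|v_{T-1}\|_{m+2}+C\mcJ(v)^{1/2}.
\]
So $\mcJ(v)=0$ forces $v=0$, and $\mcJ(v)=1$ implies $\|v_T\|_p\le C$. The scaling $v\mapsto Lv_{L^mt}(L^{m/2}x)$ multiplies both $\mcJ(v)$ and $\|v_T\|_p^{\gamma_p}$ by $L^{2+m/2}$. Hence $\kappa_p>0$.

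(ii) \emph{Step 1: removing the viscosity.} Let $v$ be continuous, symmetric decreasing and supported in $|x|\le1$, with $v_0=0$. Suppose that $\partial_{xx}v$ and $g^0:=\partial_tv+\partial_x(f(v)V)$ lie in $L^2([0,T]\times\R)$. Then $v_t(x/\ell)$, reflected oddly about $\pm\ell$, lies in $\mcA_\ell$, with forcing $(g^0-\ell^{-2}\partial_{xx}v)_t(x/\ell)$. Letting $\ell\to\infty$,
\begin{equation}\label{eq:inviscid}
\kappa_p\le2^{\frac{m+2}p-1}\,\tfrac12\iint(g^0)^2\Big/\|v_T\|_p^{m+2}.
\end{equation}
For $p=m+2$ the right hand side is invariant under spatial dilation, so any compact support is then allowed.

\emph{Step 2: time reversal.} Put $\mathsf b=\chi/(2m+1)$ and $\mathsf a=\chi+\mathsf b=(m+2)\kappa_*$. Suppose that $q\ge0$ is symmetric decreasing, is bounded in $L^1\cap L^\infty$, and solves
\begin{equation}\label{eq:back}
\partial_sq=\partial_x(f(q)Q)-\mathsf aq^{m+1},\qquad Q=\int_0^xq,\quad s\ge0.
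\end{equation}
Integration by parts gives $\int q^{m+1}\partial_x(f(q)Q)=\frac{\mathsf a}2\int q^{2m+2}$. Hence $\frac12\int_0^\infty\int(\mathsf aq^{m+1})^2\le\kappa_*\|q_0\|_{m+2}^{m+2}$. Let
\[
v_t=\frac tT\,q_{s(t)},\qquad s(t)=\int_t^T(r/T)^m\dd r.
\]
Then $v_0=0$, $v_T=q_0$ and $g^0=q/T+(t/T)^{m+1}\mathsf aq^{m+1}$. Changing variables from $t$ to $s$ in the second term,
\begin{equation}\label{eq:reverse}
\tfrac12\iint(g^0)^2\le\kappa_*\|q_0\|_{m+2}^{m+2}+o(1)\qquad\text{as }T\to\infty.
\end{equation}

\emph{Step 3: the case $m\ge1$.} Take $q_0(z)=\exp(-\eps/(1-z^2))\indic_{|z|<1}$, all of whose positive powers are smooth. We solve \eqref{eq:back} by characteristics. Let
\[
k=q_0(1+m\mathsf bs\,q_0^m)^{-1/m},\qquad c=\chi mk^{m-1},
\]
with $c\equiv\chi$ if $m=1$. Both are smooth, even, and non-increasing in $|z|$, and $\partial_sk=-\mathsf bk^{m+1}$. This monotonicity of $c$ is where we use $m\ge1$. The equation
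\[
\partial_sJ=-ckJ-(\partial_zc)P,\qquad P=\int_0^zkJ,\qquad J_0=1,
\]
is a linear ODE with bounded coefficients in each space $C^n_b(\R)$. It has a global, smooth, even solution. Since $-(\partial_zc)P\ge0$ whenever $J\ge0$, Picard iteration gives $J\ge\exp(-\int_0^sck)>0$.

So $\Xi_s(z)=\int_0^zJ_s$ is an odd diffeomorphism of $\R$, with $\partial_s\Xi=-cP$ and hence $\Xi_s(1)\le1$. Define $q_s\circ\Xi_s=k_s$. Then $Q_s\circ\Xi_s=P_s$ and $\partial_sq=\chi mq^{m-1}Q\,\partial_xq-\mathsf bq^{m+1}$, which is \eqref{eq:back}. The function $q$ is smooth, bounded by $1$, symmetric decreasing and supported in $[-1,1]$. Since $q_0\to\indic_{(-1,1)}$ as $\eps\to0$, \eqref{eq:inviscid} and \eqref{eq:reverse} give $\kappa_p\le\kappa_*$ for all $p\le m+2$.

\emph{Step 4: the case $m<1$, $p=m+2$.} Solve $Y'=(1-Y^{1/(2m+1)})^{1/m}$, $Y(0)=0$, on $[0,\infty)$, and extend $y=Y'$ evenly and $Y$ oddly. Then $y$ is bounded, integrable, symmetric decreasing, and smooth and positive away from $0$. It satisfies
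\[
\chi Y(y^m)'=-\mathsf b(1-y^m)y.
\]
Hence $q_s=(1+m\mathsf bs)^{-1/m}y$ solves \eqref{eq:back}. Step 2 gives a path $v_t=\beta(t)y$ satisfying \eqref{eq:reverse}, with $g^0=\beta'y+\beta^{m+1}(f(y)Y)'$.

It remains to regularise $y$. Let $y_n(x)=\vartheta(x/n)\,y(\sqrt{x^2+n^{-2}})$ and $Y_n=\int_0^xy_n$. Here $\vartheta$ is a symmetric decreasing cut-off, equal to $1$ near $0$, with $\vartheta$ and $\vartheta^m$ smooth. Since $|Y_n(x)|\le Y(\sqrt{x^2+n^{-2}})\le1$, we have
\[
|Y_n(y_n^m)'|\le y+n^{-1}|(\vartheta^m)'(x/n)|,
\]
and the last term tends to zero in $L^2$. By dominated convergence, $y_n\to y$ in $L^2\cap L^{m+2}$ and $(f(y_n)Y_n)'\to(f(y)Y)'$ in $L^2$. Apply \eqref{eq:inviscid} to $\beta(t)y_n$, and let $n\to\infty$ and then $T\to\infty$.
\end{proof}

\end{document}
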